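\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\cN{{\cal N}}
\def\cD{{\cal D}}
\def\cA{{\cal A}}
\def\cF{{\cal F}}
\def\cW{{\cal W}}
\def\cU{{\cal U}}
\def\Tr{{\rm Tr}\,}
\def\da{{\dot\alpha}}
\def\db{{\dot\beta}}
\def\vt{\vartheta}

\begin{document}

\begin{center}
{\Large\bf Finiteness of non-anticommutative $\cN{=}(2,2)$ gauge theory\\[4pt] with chiral singlet deformation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study non-abelian gauge theories in Euclidean $\cN{=}(1,1)$ superspace with the chiral singlet $Q$-deformation. The U$(n)$ model with one adjoint hypermultiplet is the deformed $\cN{=}4$ super Yang-Mills theory. We show that a local change of variables turns it into a theory in an undeformed $\cN{=}(1,1)$ superspace, with an adjoint hypermultiplet and the holomorphic prepotential $-\kappa^{-2}\Tr[\ln(1-\kappa\cW)+\kappa\cW]$, where $\kappa$ is the deformation parameter. Using this form we prove that the model is ultraviolet finite to all orders in the coupling and in $\kappa$, for every $n$. We also obtain the pure U$(n)$ action in closed form, and the one-loop divergence of the gauge kinetic term, exactly in $\kappa$, for $N_a$ adjoint and $N_f$ fundamental hypermultiplets. If $n\geq2$ and $N_a\neq1$, the model is not multiplicatively renormalizable, even when field redefinitions are allowed.
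\end{abstract}

\tableofcontents

\section{Introduction}

In Euclidean superspace the left-chiral Grassmann coordinates can be made to obey a Clifford algebra while the right-chiral ones stay anticommuting \cite{Seiberg}. The resulting field theories are local and keep half of their supersymmetry. Their deformation parameter has negative mass dimension, so power counting suggests that they are not renormalizable. Several of them nevertheless are.

For $\cN{=}(1,1)$ supersymmetry the deformations were introduced in \cite{ILZ0,FS}. The chiral singlet $Q$-deformation has a single parameter $I$ and preserves the Lorentz and SU(2) $R$-symmetry groups. Its classical gauge and hypermultiplet models were constructed in \cite{FILSZ,ILZ}. In the abelian case a Seiberg-Witten map brings their actions to a very simple form. For U$(n)$ the component action of \cite{FILSZ} contains higher-derivative terms, and it was left open whether these can be removed.

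The quantum theory was developed in \cite{BILSZ} and is reviewed by Buchbinder, Ivanov, Lechtenfeld, Samsonov and Zupnik in \cite{Rev}. Their main result is that the abelian models are renormalizable, those of the gauge multiplet and the neutral hypermultiplet being finite. They conjectured that chiral deformations always preserve renormalizability. They also posed two problems: the renormalizability of the non-abelian models, and the finiteness of the deformed $\cN{=}4$ theory, which in Euclidean space has $\cN{=}(2,2)$ supersymmetry.

Later quantum work has concentrated on the $\cN{=}(1/2,0)$ deformation. There the U$(n)$ action must be enlarged by further couplings to become one-loop renormalizable \cite{JJW,GPR,PRS}, and an enlarged U(1) model with $\cN{=}4$ field content is finite at one loop \cite{BPRS}. Supergravity duals of the deformed $\cN{=}4$ theory were proposed in \cite{CDS}. To our knowledge, both problems of \cite{Rev} have remained open. The difficulty is that the non-planar supergraphs carry extra factors of $IQQ$, and dimension and $R$-charge allow counterterms with arbitrary functions of $I\bar\phi$, where $\bar\phi$ is one of the scalars of the gauge multiplet.

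In this paper we obtain the following results. Here $\kappa$ equals $2I$ up to a sign convention.
\begin{enumerate}
\item The deformed U$(n)$ $\cN{=}(2,2)$ theory is equivalent to an ordinary $\cN{=}(1,1)$ gauge theory with one adjoint hypermultiplet and the holomorphic prepotential
\begin{equation}
\Tr\cF(\cW),\qquad \cF(\cW)=-\frac{\cW}{\kappa}-\frac1{\kappa^2}\ln(1-\kappa\cW)=\sum_{k\geq2}\frac{\kappa^{k-2}}{k}\,\cW^k .
\label{prep}
\end{equation}
The supersymmetry which is manifest in this form is the one that is hidden in the original formulation.
\item This theory is finite at every loop order, to all orders in $I$ and for every $n$, with no additional couplings.
\item The deformed U$(n)$ theory with $N_a$ adjoint and $N_f$ fundamental hypermultiplets is not multiplicatively renormalizable if $n\geq2$ and $N_a\neq1$. In this sense the conjecture of \cite{Rev} fails, already for the pure U(2) theory.
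\end{enumerate}

Our main tool is the Lorentz harmonic, or twistor, action of $\cN{=}4$ theory \cite{Sok,BMS,CS}. Twistor actions with $\star$-products built from Poincar\'e generators were recently given in \cite{MV}. A logarithm similar to (\ref{prep}) occurs in the twistor description of determinant operators \cite{CCM}. Theories with a deformed microscopic prepotential were introduced in \cite{LMN}. One of them also arises from the singlet $D$-deformation \cite{FS}, which is a different deformation that keeps $\cN{=}(1,1)$ supersymmetry manifest from the start. The argument for finiteness extends the non-renormalization theorem of \cite{BKO}.

The paper is organized as follows. In Sect.\ 2 we rewrite the deformed models in chiral superspace with Lorentz harmonics. Sect.\ 3 establishes the equivalence and gives the component actions. Finiteness is proved in Sect.\ 4. In Sect.\ 5 we compute the one-loop divergence for the general matter content above. Two Appendices contain a table of $\star$-products and a lemma on quadratic actions.

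\section{Classical non-anticommutative models in chiral superspace}

\subsection{Actions and conventions}

In the chiral coordinates $(x,\theta^{\alpha i},\bar\theta^{\da i})$ the singlet deformation is defined by
\begin{equation}
A\star B=A\,\exp\big(-I\,\overleftarrow\partial{}^i_\alpha\overrightarrow\partial{}^\alpha_i\big)B .
\end{equation}
This product is associative and commutes with the flat spinor and harmonic derivatives. It satisfies $\int d^4\theta\,A\star B=\int d^4\theta\,AB$, and it is pointwise in $x$ and $\bar\theta$. The U$(n)$ models of \cite{Rev} have the action $g^{-2}(S_V+\sum S_q)$, with
\begin{equation}
S_V=\frac12\int d^4x\,d^4\theta\,\Tr W\star W,\qquad
S_q=\frac12\int d\zeta\,du\,\Tr q^+_a\star\nabla^{++}q^{+a}.
\label{S}
\end{equation}
Here $W$ is the strength of the prepotential $V^{++}$, the index $a=1,2$ is the Pauli-G\"ursey index, and $\nabla^{++}q^{+a}=D^{++}q^{+a}+[V^{++},q^{+a}]_\star$ for an adjoint hypermultiplet. A fundamental hypermultiplet can be treated as the off-diagonal block of an adjoint one of U$(n{+}1)$. We absorb overall numerical factors into $g$ and $q^+$.

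All quantities are formal power series in $I$ and in the fields, so reality conditions play no role. We call two actions {\it equivalent} if they are related by invertible local changes of variables, algebraic gauge conditions and the elimination of auxiliary fields. As in \cite{Rev}, the Jacobians of these operations are set to unity, since their logarithms are proportional to $\delta^4(0)$. A model is {\it finite} if all its counterterms amount to local field redefinitions. This is the sense in which the abelian models of \cite{Rev} are finite.

\subsection{Lorentz harmonics}

Following \cite{Sok,CS} we introduce harmonics $v^\pm_\alpha$ for the group SU$(2)_L$, with derivatives $\partial^{\pm\pm}$, and put $\theta^{\pm i}=\theta^{\alpha i}v^\pm_\alpha$. Thus $\partial^{++}\theta^{-i}=\theta^{+i}$. We use the standard properties of harmonic functions \cite{Book}. The operator $\partial^{++}$ is surjective when it acts on functions of charge $\geq-1$, and injective on those of charge $\leq-1$. The equation $\partial^{++}y^{--}=r$ is solvable if and only if $\int dv\,r=0$.

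The deformed algebra takes the form
\begin{equation}
\{\theta^{+i},\theta^{-j}\}_\star=\kappa\,\varepsilon^{ij},\qquad
\{\theta^{\pm i},\theta^{\pm j}\}_\star=0,
\label{cliff}
\end{equation}
which defines $\kappa$. All $\varepsilon$-symbols have $\varepsilon^{12}=\varepsilon_{12}=1$ in what follows. In Sects.\ 2, 3 and 5, a function independent of $\theta^-$ will be called {\it analytic}. By (\ref{cliff}), the $\star$-product of analytic functions taken at the same $v$ is their ordinary product.

We put $d_i=\partial/\partial\theta^{-i}$ and
\begin{equation}
e^\pm=\theta^{\pm2}\theta^{\pm1},\qquad e^0=\partial^{++}e^-=\partial^{--}e^+ .
\end{equation}
The measures are normalized by $\int d^2\theta^\pm e^\pm=1$ and $d^4\theta=d^2\theta^+d^2\theta^-$, so that $\int d^2\theta^-=d_1d_2$. Eq.\ (\ref{cliff}) gives
\begin{equation}
[e^+,e^-]_\star=\kappa\,e^0 .
\label{ee}
\end{equation}

\subsection{Gauge multiplet}

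Consider the gauge-covariant derivatives in the $\tau$-frame, where they do not depend on the $R$-symmetry harmonics $u$. Denote the $v^+$-projections of $\nabla_{\alpha i}$ and $\nabla_{\alpha\da}$ by $d_i$ and $\cD_\da$. After constant rescalings, the $\cN{=}(1,1)$ constraints give
\begin{equation}
\{d_i,d_j\}=0,\qquad \{d_i,\bar\nabla_{\da j}\}=\varepsilon_{ij}\cD_\da,\qquad
\{\bar\nabla_{\da i},\bar\nabla_{\db j}\}=-\varepsilon_{ij}\varepsilon_{\da\db}W .
\label{alg}
\end{equation}
All products in this section are $\star$-products. The Jacobi identities imply $[d_i,\cD_\da]=0$. Applying $d_2$ and then $d_1$ to $W=\{\bar\nabla_{\dot12},\bar\nabla_{\dot21}\}$ we find
\begin{equation}
d_2W=[\bar\nabla_{\dot12},\cD_{\dot2}],\qquad d_1d_2W=[\cD_{\dot1},\cD_{\dot2}].
\label{dW}
\end{equation}

The action $S_V$ does not depend on $\bar\theta$ \cite{Rev}, so we may set $\bar\theta=0$. Since the $d_i$ anticommute, a $v$-dependent gauge transformation makes them flat. In this analytic frame $\partial^{++}$ acquires a connection. We write $\cD_\mu=\partial_\mu+\cA_\mu$ for $\mu=0,\dot1,\dot2$, where $\partial_0=\partial^{++}$ and $\partial_\da=v^{+\alpha}\partial_{\alpha\da}$. The three connections $\cA_\mu$ are analytic, and their curvatures $G_{\mu\nu}=[\cD_\mu,\cD_\nu]$ obey
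\begin{equation}
G_{0\da}=0,\qquad G_{\dot1\dot2}=d_1d_2W,\qquad \cD_0W=0 .
\label{con}
\end{equation}

Let us show that (\ref{con}) describes exactly the off-shell gauge multiplet. The analytic gauge freedom is undeformed, and it allows the Wess-Zumino gauge $\cA_0=e^+\sigma(x)$. The first equation in (\ref{con}) is then solved by
\begin{equation}
\cA_\da=a^+_\da+\theta^{+i}\bar\Psi_{\da i}+e^+\nabla^-_\da\sigma ,
\end{equation}
where $a_m$ is an ordinary U$(n)$ gauge field and $\nabla_m=\partial_m+a_m$. The second equation gives $W=w_0+\theta^{-i}w_i+e^-G_{\dot1\dot2}$ with analytic $w_0$ and $w_i$.

The $\star$-multiplication by $e^+$ does not raise the degree in $\theta^-$, so the last equation in (\ref{con}) is a triangular system. Its $e^-$ component is the Bianchi identity. The other components have the form $\partial^{++}y=r$, with $r$ known from the previous steps. Here $y$ runs over the $\theta^+$-components of $w_i$, of charges $1,0,-1$, and those of $w_0$, of charges $0,-1,-2$. Only the last of these equations has a solvability condition. It fixes algebraically the SU(2) singlet in the term of $w_i$ linear in $\theta^+$, which enters with a coefficient $1+O(\kappa)$. The remaining integration constants are a scalar, a doublet of spinors and a triplet of scalars.

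Together with $\sigma$, $a_m$ and $\bar\Psi$, these fields make up the off-shell multiplet. They are local functions of the Wess-Zumino components of $V^{++}$, and at $I=0$ they coincide with those components up to normalization. Hence the map between the two sets is invertible as a power series in $I$. As a result, $S_V$ can be regarded as a functional of $(\cA_\mu,W)$ subject to (\ref{con}).

\subsection{Hypermultiplet}

We suppress the index $a$ and write $Wq$ for the action of $W$ in the relevant representation. The equation $\nabla^{++}q^+=0$ means that in the $\tau$-frame $q^+=u^{+i}q_i$, with
\begin{equation}
d_iq_j=\varepsilon_{ij}\rho,\qquad \bar\nabla_{\da i}q_j=\varepsilon_{ij}\chi_\da .
\label{H1}
\end{equation}
From (\ref{alg}) and (\ref{H1}) we get $d_i\chi_\da=-\cD_\da q_i$ and $\bar\nabla_{\da2}\chi_\db=\varepsilon_{\da\db}Wq_2$. Using also (\ref{dW}),
\[
\cD_{\dot1}\chi_{\dot2}=\{d_1,\bar\nabla_{\dot12}\}\chi_{\dot2}
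=d_1(Wq_2)-(d_2W)q_1+\cD_{\dot2}\chi_{\dot1}.
\]
Thus, at $\bar\theta=0$ every solution satisfies $\cD_0q_i=\cD_0\chi_\da=0$ and
\begin{equation}
d_i\chi_\da=-\cD_\da q_i,\qquad
\cD_{\dot1}\chi_{\dot2}-\cD_{\dot2}\chi_{\dot1}=(d_1W)q_2-(d_2W)q_1+W\rho .
\label{H2}
\end{equation}

These equations also follow from an action in chiral superspace. Take anticommuting analytic superfields $H_{\mu a}$, with $H_{0a}$ of charge 1 and $H_{\da a}$ of charge 0. Define the non-analytic superfield $H^-_a$ as the unique solution of $\cD_0H^-_a=H_{0a}$. We introduce a second set of Grassmann variables $\vt^{\alpha a}$, on which the $\star$-product does not act, with bilinears $\tilde e^\pm$ and measures defined as for $\theta$. With $h_\mu=\vt^{+a}H_{\mu a}$, $h^-=\vt^{+a}H^-_a$ and $\varepsilon^{0\dot1\dot2}=1$, consider
\begin{equation}
S_H=\frac12\int d^4x\,dv\,d^2\vt^+\,\Tr\Big(\int d^2\theta^+\,\varepsilon^{\mu\nu\lambda}h_\mu\cD_\nu h_\lambda-\int d^4\theta\;W\star[h^-,h_0]_\star\Big).
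\label{SH}
\end{equation}
Integrating by parts with $\cD_0$, which annihilates $W$, we obtain the field equations
\begin{equation}
\cD_0H_\da=\cD_\da H_0,\qquad \cD_{\dot1}H_{\dot2}-\cD_{\dot2}H_{\dot1}=d_1d_2(WH^-).
\label{Heq}
\end{equation}
Owing to (\ref{con}), the action is invariant under $\delta H_\mu=\cD_\mu\Lambda$ with analytic $\Lambda$. In the Wess-Zumino gauge
\begin{equation}
H_0=\theta^{+i}f_i+e^+\psi^\alpha v^-_\alpha ,
\label{HWZ}
\end{equation}
all components of $H_\da$ are auxiliary, except for the $v$-independent part of its lowest component. This leaves the physical fields of a hypermultiplet.

Now take a solution of (\ref{H1}), (\ref{H2}). Since $d_{(i}q_{j)}=0$, there is an $H^-$ with $d_iH^-=q_i$. Put
\begin{equation}
H_0=\cD_0H^-,\qquad H_\da=\chi_\da+\cD_\da H^- .
\end{equation}
These superfields are analytic, by $\cD_0q_i=0$ and the first equation in (\ref{H2}). They obey the first equation in (\ref{Heq}) because $G_{0\da}=0$. They obey the second one because
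\[
d_1d_2(WH^-)=G_{\dot1\dot2}H^-+(d_1W)q_2-(d_2W)q_1+W\rho .
\]

After the auxiliary fields are eliminated, $S_q$ and $S_H$ are therefore two quadratic actions for the same set of fields, and a local linear map takes solutions of the first to solutions of the second. At $I=0$ this map is the identity up to normalization, and both actions are the standard hypermultiplet action. By the lemma of Appendix 2, $S_q$ and $S_H$ are equivalent in an arbitrary off-shell background of the gauge multiplet. Everything in this section holds equally for the ordinary product, $\kappa=0$.

\section{Seiberg-Witten transform of the $\cN{=}(2,2)$ model}

\subsection{First-order action}

We impose the first two constraints in (\ref{con}) with analytic Lagrange multipliers $B_\mu$, and collect all analytic superfields in
\begin{equation}
A_\mu(x,\theta^+,\vt^+,v)=\cA_\mu+h_\mu+\tilde e^+B_\mu .
\end{equation}
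The Chern-Simons action of \cite{Sok} is
\begin{align}
S_{CS}&=\int d^4x\,dv\,d^2\theta^+d^2\vt^+\,\varepsilon^{\mu\nu\lambda}\,\Tr\Big(\frac12A_\mu\partial_\nu A_\lambda+\frac13A_\mu A_\nu A_\lambda\Big)\nonumber\\
&=\frac12\int d^4x\,dv\,d^2\theta^+\,\varepsilon^{\mu\nu\lambda}\,\Tr\Big(B_\mu G_{\nu\lambda}+\int d^2\vt^+\,h_\mu\cD_\nu h_\lambda\Big).
\end{align}
It involves only analytic superfields, so it is undeformed and symmetric under $\theta\leftrightarrow\vt$. Define also
\begin{equation}
\Sigma(x,\theta)=\int dv\Big(B_0+\frac12\int d^2\vt^+\,[h^-,h_0]_\star\Big),
\label{Sigma}
\end{equation}
where the integrand is taken in the frame in which $\cD_0=\partial^{++}$. In this frame $W$ is an arbitrary function of $x$ and $\theta$.

For a function $\cF=\frac12W^2+\ldots$ consider the action
\begin{equation}
S_1=S_{CS}+\int d^4x\,d^4\theta\,\Tr\big(\cF_\star(W)-W\star\Sigma\big).
\label{S1}
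\end{equation}
Varying $B_\mu$ gives the constraints (\ref{con}), which we have solved algebraically. The multipliers can thus be eliminated, leaving $\int\Tr\cF_\star(W)+S_H$. By Sect.\ 2, $S_1$ is equivalent to the $\cN{=}(1,1)$ theory with prepotential $\cF_\star$ and one adjoint hypermultiplet. We will use this fact twice: for the $\star$-product with quadratic $\cF$, and for the ordinary product with the $\cF$ of (\ref{prep}).

In the first case we eliminate $W$ instead of $B_\mu$. The deformed $\cN{=}(2,2)$ action becomes
\begin{equation}
S_{CS}-\frac12\int d^4x\,d^4\theta\,\Tr\Sigma\star\Sigma .
\label{S2}
\end{equation}

\subsection{Exchange of the Grassmann coordinates}

Let $\tilde\Sigma(x,\vt)$ be the superfield built from $A_0$ by the rule (\ref{Sigma}), with $\theta$ and $\vt$ interchanged and with the ordinary product. We will prove the identity
\begin{equation}
\frac12\int d^4\theta\,\Tr\Sigma\star\Sigma=\int d^4\vt\,\Tr p(\tilde\Sigma),\qquad
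p(s)=\frac s\kappa-\frac{\ln(1+\kappa s)}{\kappa^2}.
\label{exch}
\end{equation}

For any connection $A_0(x,\theta,\vt,v)$, analytic or not, let $A^{--}$ be the unique solution of
\begin{equation}
\partial^{++}A^{--}-\partial^{--}A_0+[A_0,A^{--}]_\star=0 .
\label{zc}
\end{equation}
Zupnik's series \cite{Zupnik}, written with Lorentz harmonics as in \cite{CS} and with $\star$-products as in \cite{Rev}, defines a functional $Z[A_0]$ such that
\begin{equation}
Z[0]=0,\qquad \delta Z=\int d^4\theta\,d^4\vt\,dv\,\Tr\delta A_0\star A^{--}.
\label{dZ}
\end{equation}
Under $\delta A_0=\partial^{++}\Lambda+[A_0,\Lambda]_\star$, eq.\ (\ref{zc}) gives
\begin{equation}
\delta Z=-\int d^4\theta\,d^4\vt\,dv\,\Tr\Lambda\,\partial^{--}A_0 .
\end{equation}
If $\Lambda$ and $A_0$ are both independent of $\vt^-$, the integrand is at most linear in $\vt^-$, and the integral vanishes. The same holds if both are independent of $\theta^-$. We evaluate $Z$ with the help of each of these two invariances.

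First we use parameters independent of $\vt^-$. A $\vt$-independent transformation removes $\cA_0$. Next, the transformation $e_\star^{h^-}$ removes $h_0$ and leaves the connection $\tilde e^+B_0+\frac12[h^-,h_0]_\star$. Finally, a parameter proportional to $\tilde e^+$ removes the $v$-dependent part of the coefficient of $\tilde e^+$. We arrive at $A_0=\tilde e^+\Sigma$, for which (\ref{zc}) is solved by $A^{--}=\tilde e^-\Sigma$. Eq.\ (\ref{dZ}) then shows that $Z$ equals the left-hand side of (\ref{exch}).

Now we repeat these three steps with parameters independent of $\theta^-$. All $\star$-products that occur in them are ordinary products, so the result is $A_0=e^+\tilde\Sigma$. Substituting $A^{--}=e^-Y(\tilde\Sigma)$ into (\ref{zc}) and using (\ref{ee}), we get
\begin{equation}
e^0\big(Y-\tilde\Sigma+\kappa\tilde\Sigma Y\big)=0,\qquad Y=\frac{\tilde\Sigma}{1+\kappa\tilde\Sigma}=p'(\tilde\Sigma).
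\end{equation}
Hence $\delta Z=\int d^4\vt\,\Tr\delta\tilde\Sigma\,p'(\tilde\Sigma)$, and $Z$ equals the right-hand side of (\ref{exch}). This proves the identity.

\subsection{Logarithmic prepotential}

The function $p$ is the Legendre transform of the function $\cF$ in (\ref{prep}). Indeed, the extremum of $\Tr(\cF(\cW)-\cW\tilde\Sigma)$ is attained at
\begin{equation}
\cF'(\cW)=\frac{\cW}{1-\kappa\cW}=\tilde\Sigma,\qquad \cW=\frac{\tilde\Sigma}{1+\kappa\tilde\Sigma},
\label{Leg}
\end{equation}
and its value is $-\Tr p(\tilde\Sigma)$. By (\ref{exch}), the action (\ref{S2}) is therefore equivalent to
\begin{equation}
S_{CS}+\int d^4x\,d^4\vt\,\Tr\big(\cF(\cW)-\cW\tilde\Sigma\big).
\end{equation}
This is again an action of the form (\ref{S1}), now with $\vt$ in place of $\theta$ and with the ordinary product. We apply the equivalence of Sect.\ 3.1 in the reverse direction. As a result, the deformed $\cN{=}(2,2)$ theory is equivalent to
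\begin{equation}
S=\frac1{g^2}\Big(\int d^4x\,d^4\vt\,\Tr\cF(\cW)+\frac12\int d\tilde\zeta\,d\tilde u\,\Tr{\cal Q}^+_i\nabla^{++}{\cal Q}^{+i}\Big).
\label{main}
\end{equation}
This action lives in an undeformed harmonic superspace with coordinates $(x,\vt,\bar\vt,\tilde u)$. The superfield $\cW$ is the strength of a prepotential ${\cal V}^{++}$, and ${\cal Q}^+_i$ is an adjoint hypermultiplet. The Pauli-G\"ursey and $R$-symmetry groups have exchanged their roles, and so have the gaugini and the hyperini.

Besides the original $\cN{=}(1,0)$ supersymmetry, the model thus has an unbroken $\cN{=}(1,1)$ supersymmetry. In the abelian case its left-chiral half was found in \cite{ILZ}.

\subsection{Component structure}

The lowest component of $\tilde\Sigma$ is $\sigma$. By (\ref{Leg}), that of $\cW$ is
\begin{equation}
\hat\sigma=\sigma L^{-1},\qquad L=1+\kappa\sigma .
\end{equation}
For $n=1$, $L$ is the factor $1+4I\bar\phi$ of \cite{Rev}. Denote the lowest component of $\bar\cW$ by $\varphi$. In the standard component form of (\ref{main}), the scalar kinetic term is $\Tr\nabla_m\cF'(\hat\sigma)\nabla_m\varphi$, and the potential of these scalars is $\Tr[\cF'(\hat\sigma),\varphi][\hat\sigma,\varphi]$. The gauge kinetic term is given by the Hessian of $\Tr\cF$, which is the quadratic form $X\mapsto\Tr LXLX$.

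All steps above commute with the reflection $\vt\to-\vt$, which changes the sign of the original hypermultiplet. Keeping the even fields and eliminating the auxiliary ones, we obtain the pure deformed U$(n)$ theory in closed form:
\begin{align}
g^2{\cal L}=\Tr\Big(&\frac12LF^+_{mn}LF^+_{mn}+c_1\nabla_m\sigma\nabla_m\varphi+c_2[\sigma,\varphi][\hat\sigma,\varphi]\nonumber\\
&+c_3\Psi^{\alpha i}\nabla_{\alpha\da}\bar\Psi^\da_i+c_4\Psi^{\alpha i}[\hat\sigma,\Psi_{\alpha i}]+c_5\bar\Psi^{\da i}[\varphi,\bar\Psi_{\da i}]\Big).
\label{pure}
\end{align}
Here $F^+=\frac12(F+\tilde F)$ is the self-dual part of the Hermitian field strength, and the constants $c_k$ are those of the undeformed Lagrangian. This formula also fixes our normalization of $g$. In particular, the higher-derivative terms of \cite{FILSZ} are removable for every $n$.

The abelian $\cN{=}(2,2)$ model provides a check. For $n=1$ we have $\cF''=L^2$, $\cF'''=2\kappa L^3$ and $\cF''''=6\kappa^2L^4$. In terms of the rescaled gaugino $\rho=\cF''\lambda$ of (\ref{main}), the Pauli term $\cF'''\lambda\lambda F^+$ becomes $2\kappa L^{-1}\rho\rho F^+$. After the auxiliary triplet is eliminated, the four-fermion term is proportional to
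\begin{equation}
\cF''''-\frac32\frac{(\cF''')^2}{\cF''}=0 .
\end{equation}
The only interactions left are $L^2(F^+)^2$ and $L^{-1}\rho\rho F^+$. These are precisely the two structures found by a component calculation in \cite{ILZ,Rev}.

\section{Finiteness of the $\cN{=}(2,2)$ model}

We quantize (\ref{main}) by the background field method in harmonic superspace \cite{BBKO,BKO}. We make the assumption that is standard in supergraph proofs, including the one for the undeformed theory: the regularization respects supersymmetry, gauge invariance and the $R$-symmetry of the Feynman rules. As in dimensional reduction, power divergences are discarded. In this section $z=(x,\vt,\bar\vt)$, the derivatives $D^+$, $\bar D^+$ and analyticity refer to the superspace of (\ref{main}), and we omit the tildes on $\zeta$ and $u$.

Write $\Tr\cF=\frac12\Tr\cW^2+\cU(\cW)$. We keep the gauge-fixing term, ghosts and propagators of the undeformed theory. The whole expansion of $\int\cU$ in the quantum fields, including its quadratic part, is treated as a set of vertices.

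Graphs without these vertices belong to the undeformed theory. It is shown in \cite{BKO} that their only divergences come from the one-loop determinants of $\nabla^{++}$ for the hypermultiplets and ghosts, and these cancel for one adjoint hypermultiplet. It remains to consider the graphs with at least one $\cU$-vertex.

\subsection{Structure of the new vertices}

Let $\cW_t$ be the strength of ${\cal V}^{++}+t\xi^{++}$, where ${\cal V}^{++}$ is the background and $\xi^{++}$ is the quantum field. In the frame where $D^+$ and $\bar D^+$ are flat, and with numerical factors absorbed into $(D^+)^2$ and $(\bar D^+)^2$,
\begin{equation}
\cW_t=\cW+(\bar D^+)^2\xi_t^{--},\qquad \xi^{--}_t={\cal V}^{--}_t-{\cal V}^{--}.
\end{equation}
The difference of connections $\xi_t^{--}$ is background covariant. The standard formula for the variation of a holomorphic action (see e.g.\ Sect.\ 6.1 of \cite{Rev}) reads
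\begin{equation}
\frac d{dt}\int d^4x\,d^4\vt\;\cU(\cW_t)=\int d\zeta\,du\,\Tr\xi^{++}(D^+)^2\,\cU'(\cW_t).
\end{equation}
Both $\cW$ and $(\bar D^+)^2\xi^{--}_t$ are annihilated by $\bar D^+_\da$. Therefore
\begin{equation}
\cU'(\cW_t)-\cU'(\cW)=(\bar D^+)^2X_t,\qquad
X_t=\int_0^1ds\;\cU''\big(\cW+s(\bar D^+)^2\xi_t^{--}\big)\cdot\xi_t^{--},
\end{equation}
where $\cU''(M)\cdot N$ is the derivative of $\cU'$ at $M$ along $N$. The factor $(D^+)^2(\bar D^+)^2$ converts the analytic measure into the full one. Hence the terms of second and higher order in $\xi^{++}$ sum to
\begin{equation}
\int d^{12}z\,\Big(\int_0^1dt\int du\,\Tr\xi^{++}X_t\Big).
\label{vert}
\end{equation}
Terms linear in $\xi^{++}$ do not occur in one-particle irreducible graphs. Thus every relevant $\cU$-vertex is an integral over the full superspace, and its {\it integrand} is invariant under background gauge transformations.

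\subsection{Absence of divergences}

Ordinary power counting is of no use here, since $\kappa$ has dimension $-1$. We use instead the combination of dimension and $R$-charge under which $\kappa$ is neutral. This weight is given by
\begin{equation}
\begin{array}{c|cccccccc}
&\partial_m&D_\alpha&\bar D_\da&{\cal V}^{++}&\cW&\bar\cW&{\cal Q}^+&\kappa,\ g\\ \hline
\mbox{weight}&1&1&0&0&0&2&1&0
\end{array}
\end{equation}
The action (\ref{main}), the gauge-fixing and ghost terms, and the measure $d^{12}z$ all have weight zero. Among the component fields in the Wess-Zumino gauge, including the auxiliary ones, only $\hat\sigma$ has weight zero. All the others have positive weight.

Take a one-particle irreducible graph with background external lines, and choose one of its $\cU$-vertices. Perform all integrations except the one over the position $z$ of this vertex. By (\ref{vert}), the graph equals $\int d^{12}z\,{\cal G}(z)$, where ${\cal G}(z)$ is a scalar superfield which is itself invariant under background gauge transformations.

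After the subdivergences are subtracted, the divergent part ${\cal O}(z)$ of ${\cal G}(z)$ is local in $x$. It is still a gauge-invariant superfield, and it has weight zero. Its lowest component can therefore contain neither derivatives nor any field other than $\hat\sigma$. So it is an invariant function $f(\hat\sigma)$, and supersymmetry gives ${\cal O}=f(\cW)$. An invariant function of $\cW$ is chiral, and hence
\begin{equation}
\int d^{12}z\;{\cal O}=\int d^4x\,d^4\vt\,d^4\bar\vt\;f(\cW)=0 .
\label{zero}
\end{equation}

The subdivergences are handled by induction on the number of loops. Any $\kappa$-dependent counterterm with quantum legs comes from a subgraph with a vertex of the type (\ref{vert}). By the same reasoning, it is a full superspace integral of weight zero with a background-invariant integrand. So (\ref{zero}) also holds for graphs with insertions of such counterterms.

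We now use the general structure of renormalization in background gauges \cite{Abbott,Barv}. At each order the counterterm is the sum of a gauge-invariant functional and a BRST-exact term. The latter redefines the fields and the gauge condition. The former is determined, up to field redefinitions, by the graphs with background external lines, and we have just shown that their divergences vanish.

As a result, the deformed U$(n)$ $\cN{=}(2,2)$ theory is finite to all orders in $g$ and $I$. No expansion in $1/n$ has been made. The explicit form of $\cU$ was not used either, so finite changes of the prepotential, such as a change of scheme might induce, do not affect the conclusion.

\section{One-loop divergences in the non-abelian $\cN{=}(1,0)$ models}

Consider now $N_a$ adjoint and $N_f$ fundamental hypermultiplets, in a background of the gauge multiplet alone. The one-loop effective action is $\Gamma_{vec}+N_a\Gamma_{ad}+N_f\Gamma_f$, where $\Gamma_{vec}$ does not depend on the matter content. By Sect.\ 4, the divergence of $\Gamma_{vec}+\Gamma_{ad}$ is a field redefinition. Up to such terms,
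\begin{equation}
\Gamma_{div}=(N_a-1)\,\Gamma_{ad,\,div}+N_f\,\Gamma_{f,\,div}.
\label{red}
\end{equation}
Thus only hypermultiplet determinants are needed.

\subsection{Hypermultiplet determinant}

We compute the terms quadratic in the gauge field strength, taking $\sigma$ and $F_{mn}$ constant and diagonal and all other fields zero. Let $F^{++}$, $F^{+-}$, $F^{--}$ be the harmonic projections of the self-dual curvature. With the help of Appendix 1 one checks that each diagonal entry of the solution of (\ref{con}) is
\begin{equation}
W=e^-F^{++}-L\,e^0F^{+-}+L^2e^+F^{--}.
\label{Wbg}
\end{equation}

Consider one matrix element of the hypermultiplet. Let $\sigma,L,F$ be the background values for its row and $\sigma',L',F'$ those for its column. Put $m=\sigma-\sigma'$ and $\bar L=\frac12(L+L')$, so that $\kappa m=L-L'$.

The scalars $f_i$ in (\ref{HWZ}) have the minimal kinetic operator $\Box$, the gauge-covariant Laplacian. Indeed, the $W$-term in (\ref{SH}) has no $x$-derivatives and is linear in $F$, so by Lorentz invariance it does not contribute to their action.

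For the fermions we take $H_0=e^+\psi^-$ and $H_\da=\chi_\da+e^+Y_\da$. The first equation in (\ref{Heq}) gives $\partial^{++}\chi_\da=0$ and $\partial^{++}Y_\da+m\chi_\da=\nabla^+_\da\psi^-$. The solvability condition of the latter is
\begin{equation}
2m\chi_\da=\nabla^+_\da\psi^--\nabla^-_\da\psi^+ .
\label{D1}
\end{equation}

To write the second equation we need $H^-$. With $\tau=e^+e^--\kappa^2/4$, Appendix 1 gives
\begin{equation}
\cD_0e^-=\bar Le^0+m\tau,\qquad \cD_0e^0=2\bar Le^+,\qquad \cD_0\tau=-\tfrac12\kappa^2m\,e^+ .
\end{equation}
Since $\bar L^2-\kappa^2m^2/4=LL'$, the solution of $\cD_0H^-=e^+\psi^-$ is
\begin{equation}
H^-=-\frac1{2LL'}\big(e^-\psi^+-\bar L\,e^0\psi^--m\tau\,\psi^-\big).
\end{equation}
At $\theta=0$ the operator $d_1d_2$ picks out the coefficient of $e^-$. Denote $(F\psi)^+=F^{++}\psi^--F^{+-}\psi^+$. This coefficient is $-\kappa(F\psi)^+/2L'$ in $W\star H^-$, and $\kappa(F'\psi)^+/2L$ in $H^-\star W'$. Therefore
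\begin{equation}
\nabla^+_{\dot1}\chi_{\dot2}-\nabla^+_{\dot2}\chi_{\dot1}=-\frac\kappa{2LL'}\big((LF+L'F')\psi\big)^+ .
\label{D2}
\end{equation}

For $m\neq0$ we eliminate $\chi$ by (\ref{D1}). The case $m=0$ follows by continuity, as the divergence is a power series in $\sigma$. We use
\[
[\nabla^+_{\dot1},\nabla^+_{\dot2}]=(F-F')^{++},\qquad
\nabla^+_{\dot1}\nabla^-_{\dot2}-\nabla^+_{\dot2}\nabla^-_{\dot1}=\Box+(F-F')^{+-},
\]
where the second relation fixes the normalization of $\Box$. Then (\ref{D2}) becomes $(\Box-{\mathbb F})\psi=0$, with
\begin{equation}
{\mathbb F}=F-F'+\frac{L-L'}{LL'}(LF+L'F')=\frac L{L'}F-\frac{L'}{L}F' .
\end{equation}

The contribution of this matrix element to the effective action is $2\Tr\ln\Box-\Tr\ln(\Box-{\mathbb F})$, where the second operator acts on two-component spinors. In the divergent heat kernel coefficient, the terms with the curvature of $\Box$ cancel between the two traces. Only the square of the spin coupling remains. The divergence is thus the undeformed one with $F-F'$ replaced by ${\mathbb F}$. In dimension $4-2\varepsilon$ it equals
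\begin{equation}
\frac1{16\pi^2\varepsilon}\int d^4x\,\Big(\frac L{L'}F^+_{mn}-\frac{L'}LF'^+_{mn}\Big)^2 .
\label{bif}
\end{equation}

For $L'=1$ and $F'=0$ this is proportional to the classical action. For $L'=L$ and $F'=F$ it vanishes. These two cases reproduce the results of \cite{Rev} for the charged and the neutral hypermultiplet.

Summing (\ref{bif}) over the matrix elements and using (\ref{red}), we obtain the divergence of the gauge kinetic term to all orders in $I$:
\begin{equation}
\Gamma_{div}=\frac1{16\pi^2\varepsilon}\int d^4x\,\Big\{\big[N_f+2(N_a-1)\Tr L^{-2}\big]\Tr(LF^+_{mn})^2-2(N_a-1)(\Tr F^+_{mn})^2\Big\}.
\label{div}
\end{equation}
At $I=0$ the SU$(n)$ part has the familiar coefficient $N_f+2n(N_a-1)$. The deformation replaces the number of colours $n$ by the field-dependent quantity $\Tr L^{-2}$. For $n=1$ the terms with $N_a-1$ cancel.

\subsection{Failure of multiplicative renormalizability}

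In the abelian models the divergences which differ from the classical action can be absorbed by shifting a scalar field. Let us show that no local redefinition achieves this for (\ref{div}) when $n\geq2$ and $N_a\neq1$.

Put $\sigma=\sigma_0{\bf 1}$, and let $\hat F$ be the traceless part of $F$. By (\ref{pure}) and (\ref{div}), the gauge kinetic terms of $S+\Gamma_{div}$ are
\begin{equation}
b\,(1+\kappa\sigma_0)^2\,\Tr(F^+_{mn})^2+b'\,\Tr(\hat F^+_{mn})^2,\qquad
b=\frac1{2g^2}+\frac{N_f}{16\pi^2\varepsilon},\quad b'=\frac{n(N_a-1)}{8\pi^2\varepsilon}.
\label{kin}
\end{equation}

Consider the on-shell amplitude for $\sigma_0$ and two identical gauge bosons at first order in $I$, with complex momenta. The only gauge-invariant operators of dimension five which contribute to it are $\sigma_0F_{mn}F_{mn}$ and $\sigma_0F_{mn}\tilde F_{mn}$. We keep the parity-even part, whose coefficient is determined by the calculation at constant $\sigma_0$. For a Lagrangian $(z+y\sigma_0)F_{mn}F_{mn}$ and normalized gauge bosons, this part is proportional to $y/z$.

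Let ${\cal R}$ be the ratio of this amplitude for a Cartan boson of SU$(n)$ to the same amplitude for the U(1) boson. The normalization of $\sigma_0$ cancels in ${\cal R}$. Being a ratio of on-shell amplitudes, ${\cal R}$ is invariant under local field redefinitions. The classical action gives ${\cal R}=1$ for all values of $g$ and $I$. On the other hand, (\ref{kin}) gives
\begin{equation}
{\cal R}=\frac b{b+b'}=1-\frac{n(N_a-1)\,g^2}{4\pi^2\varepsilon}+O(g^4).
\end{equation}

As a result, for $n\geq2$, $N_a\neq1$ and any $N_f$, the one-loop divergence cannot be removed by renormalizing $g$ and $I$ and redefining the fields. At $I=0$ the U(1) multiplet is free in the absence of fundamental matter, and its mismatch with the SU$(n)$ coupling can be absorbed by a rescaling. The deformation makes this mismatch observable, as it does in the $\cN{=}(1/2,0)$ theory \cite{JJW,GPR}.

\section{Conclusions}

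We have studied the non-abelian models with the chiral singlet deformation. In the $\cN{=}(2,2)$ theory the $\star$-product can be traded for the logarithmic prepotential (\ref{prep}) in a second, undeformed $\cN{=}(1,1)$ superspace. The key step is the identity (\ref{exch}), obtained by evaluating one functional in two gauges. In the new variables all deformation vertices are full superspace integrals, and the only candidate divergence is the integral of a chiral superfield, which vanishes. The theory is therefore finite to all orders, under the same assumptions on the regularization as its undeformed limit.

This finiteness also reduces the one-loop problem for other matter contents to a hypermultiplet determinant. The resulting divergence (\ref{div}) shows that the renormalizability of the abelian models does not extend to U$(n)$ with $n\geq2$ and $N_a\neq1$.

Several questions are not settled here. We have not excluded that these models become renormalizable once multi-trace couplings are added, and (\ref{div}) indicates which structures would be needed. For $N_a=1$ and $N_f>0$ the one-loop gauge kinetic term gives no obstruction, but the hidden supersymmetry is absent and our all-loop argument does not apply. For non-singlet deformations the Chern-Simons action is itself deformed, so the exchange of $\theta$ and $\vt$ would have to be reconsidered. Finally, our results are perturbative. It would be interesting to apply the instanton methods of \cite{LMN} to the action (\ref{main}).

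\appendix
\def\theequation{A.\arabic{equation}}
\section*{Appendices}
\addcontentsline{toc}{section}{Appendices}
\setcounter{equation}{0}

\subsection*{1\quad Star products of the harmonic bilinears}

The $\star$-product is given by Wick's rule, with $\theta^{+i}\star\theta^{-j}=\theta^{+i}\theta^{-j}+\frac\kappa2\varepsilon^{ij}$. With $\tau=e^+e^--\kappa^2/4$ this gives
\begin{equation}
e^\pm\star e^\mp=\tau\pm\frac\kappa2e^0,\qquad e^\pm\star e^\pm=0 .
\label{A1}
\end{equation}
The harmonic derivatives act by $\partial^{\pm\pm}e^\mp=e^0$, $\partial^{\pm\pm}e^0=2e^\pm$ and $\partial^{\pm\pm}\tau=0$. Applying them to (\ref{A1}) we find
\begin{equation}
e^\pm\star e^0=-e^0\star e^\pm=\pm\kappa\,e^\pm,\qquad e^0\star e^0=-2\tau .
\end{equation}
Associativity then implies
\begin{equation}
\tau\star X=X\star\tau=-\frac{\kappa^2}2X,\qquad X=e^\pm,\ e^0,\ \tau .
\end{equation}

\subsection*{2\quad Equivalence of quadratic actions}

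Let $\frac12\int\Phi K_1\Phi$ and $\frac12\int\Phi K_2\Phi$ be actions for the physical hypermultiplet fields $\Phi$. The operators $K_1$ and $K_2$ are symmetric in the graded sense. They are power series in $I$, whose coefficients are differential operators depending locally on the background. Suppose that both reduce to the standard operator $K_0$ at $I=0$. Suppose also that a local operator $T=1+O(I)$ maps the solutions of $K_1\Phi=0$, understood as formal Taylor series at a point, to solutions of $K_2\Phi=0$. We show that the two actions are related by an invertible local change of $\Phi$.

The equations $K_0\Phi=0$ can be solved for the highest derivatives of the fields with respect to $x^4$. This has two consequences. First, a local operator which annihilates all their solutions has the form $MK_0$ with local $M$. Second, each of their solutions extends, order by order in $I$, to a solution of $K_1\Phi=0$.

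Consider a local operator that annihilates all solutions of $K_1\Phi=0$. By these two facts, its lowest-order term is $I^kM_kK_0$. Subtracting $I^kM_kK_1$ and repeating the argument, we see that the operator is a left multiple of $K_1$. In particular,
\begin{equation}
T^\dagger K_2T=NK_1,\qquad N=1+O(I).
\end{equation}
The left-hand side is symmetric, so $NK_1=K_1N^\dagger$. It follows that $N^kK_1=K_1(N^\dagger)^k$ for all $k$. Define $N^{1/2}$ by the binomial series, which is local at each order in $I$. Then $N^{1/2}K_1=K_1(N^{1/2})^\dagger$, and
\begin{equation}
T^\dagger K_2T=N^{1/2}K_1(N^{1/2})^\dagger .
\end{equation}
Both $T$ and $N^{1/2}$ are invertible power series, which proves the claim.

\end{document}
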